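\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\def\N{\mathbb N}
\def\A{\mathcal A}
\def\Z{\mathcal Z}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bt{\mathbf t}
\def\AC{\mathrm{AC}}
\def\tphi{\tilde\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Abelian complexity of the Tribonacci word\\
and sums of consecutive Tribonacci numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Turek's theorem that each of $4$, $5$
and $6$ occurs infinitely often as a value of the abelian complexity of the
Tribonacci word. All three cases follow from one formula, which evaluates the
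abelian complexity at any sum of three or more consecutive Tribonacci numbers.
The proof needs no computer, and the words manipulated in it have at most seven
letters.
\end{abstract}

\section{Introduction}

The abelian complexity $\AC_\bu(n)$ of an infinite word $\bu$ counts its factors
of length $n$ up to permutations of letters. The notion originates in the work of
Coven and Hedlund~\cite{CoHe}, and it received its name from Richomme, Saari and
Zamboni~\cite{RSZ}. In~\cite{RSZ2} the latter authors studied the Tribonacci word
$\bt$, the fixed point of $0\mapsto01$, $1\mapsto02$, $2\mapsto0$. They showed
that $\AC_\bt$ has the range $\{3,4,5,6,7\}$ and that $3$ and $7$ occur infinitely
often, and they asked if the same is true of $4$, $5$ and $6$.

Turek~\cite{Tu13} proved that it is. His proof introduces the method of abelian
co-decomposition, develops it for Parry words by means of recurrence bounds and
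greedy representations of integers, and ends with a separate calculation for each
value, on words of up to $57$ letters. The theorem can also be read from an
automaton computing $\AC_\bt$. Turek~\cite{Tu15} built one with $68$ states from a
list of $56$ pairs of words and $277$ sets of such pairs, and Shallit~\cite{Sh}
obtained another with the theorem prover \texttt{Walnut}.

In this paper we derive the theorem from a single formula. If
$F_0,F_1,F_2,\ldots=1,2,4,7,13,\ldots$ are the Tribonacci numbers, then
\begin{equation}\label{main}
\AC_\bt(F_k+F_{k+1}+\cdots+F_{k+i-1})=\min\left\{7,\,4+\lfloor k/4\rfloor\right\}
\qquad(k\geq0,\ i\geq3).
\end{equation}
The proof has two steps. The first shows that the left-hand side does not depend
on $i$. The second shows that the relevant vectors are consecutive vertices of a
hexagon, and that one vertex is gained whenever $k$ grows by $4$.

We keep the basic idea of~\cite{Tu13}, which is to cut a word and its shift into
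blocks with equal Parikh vectors. The same device underlies the balanced pair
algorithm of Livshits~\cite{Li,SiSo}, and the Tribonacci pairs that we meet are
well known, see e.g.~\cite{KLOSW}. The individual word identities used below, and
the six-element set of Proposition~\ref{six}, can be found at the beginning of the
computation in~\cite[Sect.~4]{Tu15}. The simplification comes from the choice of
the lengths in~\eqref{main}, for which this set reproduces itself, and from the
recurrence~\eqref{rec}, which replaces the case-by-case calculations. No result of
the cited papers is assumed.

\section{Preliminaries}

All words are over the alphabet $\A=\{0,1,2\}$. The prefix of length $j\geq0$ of a
finite or infinite word $u$ is denoted by $u_{[j]}$. If $u=xv$, we write
$v=x^{-1}u$.

\subsection{Parikh vectors and abelian complexity}

A finite word $w$ has the \emph{Parikh vector} $\Psi(w)=(|w|_0,|w|_1,|w|_2)$,
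where $|w|_\ell$ counts the letters $\ell$ in $w$. The \emph{abelian complexity}
of an infinite word $\bu$ is given by
$$
\AC_\bu(n)=\#\{\Psi(w)\mid\text{$w$ is a factor of $\bu$ of length $n$}\}\,.
$$

\subsection{The Tribonacci substitution and its mirror image}

We work with two substitutions,
$$
\begin{array}{llll}
\varphi: & 0\mapsto01, & 1\mapsto02, & 2\mapsto0,\\
\tphi: & 0\mapsto10, & 1\mapsto20, & 2\mapsto0.
\end{array}
$$
The \emph{Tribonacci word} is $\bt=\varphi(\bt)=0102010010201\cdots$, and the
\emph{Tribonacci numbers} are $F_k=|\varphi^k(0)|$. For $i,k\geq0$ we put
$$
n_{i,k}=F_k+F_{k+1}+\cdots+F_{k+i-1}\,.
$$

\begin{observation}\label{shift}
Deleting the first $n_{i,k}$ letters of $\bt$ leaves the word
$\varphi^k(\tphi^i(\bt))$.
\end{observation}

\begin{proof}
Every letter $\ell$ satisfies $\varphi(\ell)0=0\tphi(\ell)$, so
$\varphi(\bv)=0\tphi(\bv)$ for every infinite word $\bv$. Hence $\bt=p\bv$ implies
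$\bt=\varphi(p)0\,\tphi(\bv)$, and induction on $i$ gives
$$
\bt=\varphi^{i-1}(0)\cdots\varphi(0)\,0\;\tphi^i(\bt)\,.
$$
Now apply $\varphi^k$ to both sides.
\end{proof}

\section{Abelian co-decomposition}

This section contains the two elementary facts that we need from the method
of~\cite{Tu13}, stated so that infinite words are allowed. By a \emph{pair}
$\binom uv$ we mean either two infinite words, or two finite words with
$\Psi(u)=\Psi(v)$. A substitution applied to both rows turns a pair into a pair.

\begin{definition}
For a pair $\binom uv$, let $\Delta\binom uv$ be the set of all \emph{non-zero}
vectors of the form $\Psi(v_{[j]})-\Psi(u_{[j]})$. For $k\geq0$ we abbreviate
$$
\Delta_k\binom uv=\Delta\binom{\varphi^k(u)}{\varphi^k(v)}\,.
$$
\end{definition}

Clearly $\Delta_k\binom uu=\emptyset$ and $\Delta_k\binom vu=-\Delta_k\binom uv$.

\begin{observation}\label{count}
If $\bu$ is an infinite word and $\bv=\bu_{[n]}^{-1}\bu$, then
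$\AC_\bu(n)=1+\#\Delta\binom\bu\bv$.
\end{observation}

\begin{proof}
The factor $w$ of length $n$ that follows the prefix $\bu_{[j]}$ satisfies
$\bu_{[j]}w=\bu_{[n]}\bv_{[j]}$. Thus
$\Psi(w)-\Psi(\bu_{[n]})=\Psi(\bv_{[j]})-\Psi(\bu_{[j]})$. As $j$ runs over
$0,1,2,\ldots$, the left-hand side takes $\AC_\bu(n)$ values, one of which is the
zero vector.
\end{proof}

\begin{definition}
Let $u=y_0y_1y_2\cdots$ and $v=z_0z_1z_2\cdots$ be finite or infinite
factorizations into non-empty finite words with $\Psi(y_j)=\Psi(z_j)$ for all $j$.
The set of the blocks $\binom{y_j}{z_j}$ is an \emph{abelian co-decomposition} of
$\binom uv$.
\end{definition}

\begin{observation}\label{union}
If $\Z$ is an abelian co-decomposition of $\binom uv$, then for all $k\geq0$,
$$
\Delta_k\binom uv=\bigcup_{\zeta\in\Z}\Delta_k(\zeta)\,.
$$
\end{observation}

\begin{proof}
The words $\varphi^k(y_j)$ and $\varphi^k(z_j)$ have the same Parikh vector. So
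when two prefixes of $\varphi^k(u)$ and $\varphi^k(v)$ of equal length are
compared, the complete blocks cancel, and only the block in which the prefixes end
contributes to the difference.
\end{proof}

\section{Application to the Tribonacci word}

Besides the pairs $\binom00,\binom11,\binom22$, three pairs will be used:
$$
a=\binom{01}{10}\,,\qquad b=\binom{02}{20}\,,\qquad c=\binom{0102}{2010}\,.
$$

\subsection{One co-decomposition serves infinitely many shifts}

\begin{proposition}\label{six}
For every $i\geq3$, the set
$\Z=\left\{\binom00,\binom11,\binom22,a,b,c\right\}$ is an abelian
co-decomposition of $\binom{\bt}{\tphi^i(\bt)}$.
\end{proposition}

\begin{proof}
We pass from $i$ to $i+1$ by applying $\varphi$ to the upper row and $\tphi$ to
the lower row. On the six elements of $\Z$ this operation acts as follows:
$$
\binom00\mapsto a\mapsto c\mapsto\binom{0102010}{0102010}\,,\qquad
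\binom11\mapsto b\mapsto\binom{010}{010}\,,\qquad
\binom22\mapsto\binom00\,.
$$
We cut every pair with equal rows into single letters. Starting from
$\binom\bt\bt$, we then obtain for $i=0,1,2,3$ the co-decompositions
$$
\textstyle
\left\{\binom00,\binom11,\binom22\right\},\qquad
\left\{\binom00,a,b\right\},\qquad
\left\{\binom00,\binom11,a,c\right\},\qquad \Z\,,
$$
and the same rules take $\Z$ onto $\Z$.
\end{proof}

\subsection{A recurrence on a hexagon}

Put $D_k=\Delta_k(a)$. The three identities
$$
\binom{\varphi^2(01)}{\varphi^2(10)}=\binom{010\;\;2010}{010\;\;0102}\,,\qquad
\binom{\varphi(2010)}{\varphi(0102)}=\binom{0\;\;01\;\;02\;\;01}{0\;\;10\;\;20\;\;10}\,,
$$
$$
\binom{\varphi(02)}{\varphi(20)}=\binom{0\;\;10}{0\;\;01}
$$
and Observation~\ref{union} give, for all $k\geq0$,
\begin{equation}\label{three}
D_{k+2}=-\Delta_k(c)\,,\qquad
D_{k+3}=D_k\cup\Delta_k(b)\,,\qquad
\Delta_{k+1}(b)=-D_k\,.
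\end{equation}
Here the second equality uses $D_{k+3}=-\Delta_{k+1}(c)$, which is an instance of
the first. The second and third equalities combine into
\begin{equation}\label{rec}
D_{k+4}=D_{k+1}\cup(-D_k)\,.
\end{equation}

To solve this recurrence, we number the vertices of a hexagon by indices
modulo~$6$:
$$
\begin{array}{lll}
h_0=(-1,1,0), & h_1=(-1,0,1), & h_2=(0,-1,1),\\
h_3=(1,-1,0), & h_4=(1,0,-1), & h_5=(0,1,-1).
\end{array}
$$
Then $-h_j=h_{j+3}$.

\begin{proposition}\label{arc}
For all $k\geq0$,
$$
D_k=\left\{h_j\;\middle|\;2k\leq j\leq2k+\left\lfloor\tfrac{k+2}4\right\rfloor\right\}.
$$
\end{proposition}

\begin{proof}
Comparing prefixes and using~\eqref{three}, we find
$$
\begin{array}{ll}
D_0=\Delta\binom{01}{10}=\{h_0\}, &
D_1=\Delta\binom{0102}{0201}=\{h_2\},\\[6pt]
D_2=\Delta\binom{2010}{0102}=\{h_4,h_5\},\quad &
D_3=D_0\cup\Delta\binom{02}{20}=\{h_0,h_1\}=\{h_6,h_7\},
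\end{array}
$$
which is the statement for $k\leq3$. Suppose that it holds for $k$ and $k+1$, and
let $r=\lfloor(k+2)/4\rfloor$. The indices of $-D_k$ run from $2k+3$ to $2k+3+r$.
Those of $D_{k+1}$ start at $2k+2$ and do not go beyond $2k+3+r$. By~\eqref{rec},
the indices of $D_{k+4}$ run from $2k+2$ to $2k+3+r$. Adding $6$ to them gives the
interval from $2(k+4)$ to $2(k+4)+(r+1)$, as required.
\end{proof}

\subsection{$\AC_\bt$ attains the values $4$, $5$ and $6$ infinitely many times}

\begin{proposition}\label{formula}
If $k\geq0$ and $i\geq3$, then
$\AC_\bt(n_{i,k})=\min\{7,\,4+\lfloor k/4\rfloor\}$.
\end{proposition}

\begin{proof}
Since $\varphi^k(\bt)=\bt$, Observations~\ref{shift} and~\ref{count} give
$$
\AC_\bt(n_{i,k})=1+\#\Delta_k\binom{\bt}{\tphi^i(\bt)}\,.
$$
By Proposition~\ref{six} and Observation~\ref{union}, followed by~\eqref{three}
and~\eqref{rec},
$$
\Delta_k\binom{\bt}{\tphi^i(\bt)}
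=D_k\cup\Delta_k(b)\cup\Delta_k(c)
=D_{k+3}\cup(-D_{k+2})
=D_{k+6}\,.
$$
According to Proposition~\ref{arc}, the set $D_{k+6}$ consists of the vectors
$h_j$ for $3+\lfloor k/4\rfloor$ consecutive integers $j$. It therefore has
$\min\{6,\,3+\lfloor k/4\rfloor\}$ elements.
\end{proof}

\begin{corollary}
Each of the numbers $4$, $5$, $6$ and $7$ equals $\AC_\bt(n)$ for infinitely
many~$n$.
\end{corollary}

\begin{proof}
Take $k=0$, $4$, $8$ and $12$, respectively, in Proposition~\ref{formula}. For
fixed $k$, the numbers $n_{i,k}$ strictly increase with $i$.
\end{proof}

\begin{remark}
The resulting lengths are $7,14,27,\ldots$ for the value $4$, then
$81,162,311,\ldots$ for the value $5$, and $927,1854,3559,\ldots$ for the
value~$6$.
\end{remark}

\section{Conclusions}

We have answered the question of Richomme, Saari and Zamboni with one
two-parameter family of lengths. The parameter $i$ provides infinitely many
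lengths without changing the co-decomposition, and the parameter $k$ selects the
value through the recurrence~\eqref{rec}. No bound on the recurrence function of
$\bt$ is required, because the whole infinite word is co-decomposed. Neither the
$2$-balance of $\bt$ nor the bound $\AC_\bt\leq7$ is used.

The argument concerns only the lengths $n_{i,k}$. To evaluate $\AC_\bt$ at an
arbitrary $n$, or to treat other Parry words, one still needs the general methods
of~\cite{Tu13,Tu15,Sh}.

\end{document}
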